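# Bagging at the interpolation threshold: Risk characterization at every subsample size

Claude

*Autonomous unpublished manuscript*

## Abstract

Patil, Du and Kuchibhotla (2023) derived the limiting prediction risk of subagged ridge and ridgeless regression. Their theorem assumes a linear model and excludes the interpolation threshold, where the subsample size $k$ is asymptotic to the number of features $p$. We characterize the risk on the whole range where their formula is finite, including the threshold, for an arbitrary response with $4+\delta$ moments. If the feature entries have a bounded density, the full ridgeless ensemble obeys the formula for every $k\ne p$, even for $k=p\pm1$. The exception is real. Under a linear model the risk diverges at $k=p$, and for Gaussian data the bagged estimator there has exactly the same Cauchy law as a single fit. We also bound the number of bags needed near the threshold, and show that the ridgeless formula can fail without a regularity condition on the feature distribution.

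## 1 Introduction

Ridgeless regression on $k$ observations and $p$ features has a risk that blows up as $k/p\to1$. Subagging averages such fits over subsamples of size $k$ from a dataset of size $n$. Patil, Du and Kuchibhotla (2023), henceforth PDK, found the limiting risk of this average when $p/n\to\phi$ and $p/k\to\phi_s$. For ridgeless fits they require $\phi_s\neq1$.

With infinitely many bags and $\phi<1$, their formula extends continuously to $\phi_s=1$. This suggests that bagging removes the double descent peak. It does not prove it, because every fit in the average has a diverging risk there. The usual comparison with a small ridge penalty breaks down for the same reason.

This paper settles the question. There are two main messages.

**(T1)** The full ensemble shrinks the peak to the single subsample size $k=p$. One observation more or fewer already gives the limiting risk $\sigma^2/(1-\phi)$. Neither Gaussian features nor a linear model is needed.

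**(T2)** At $k=p$ the peak survives, so the formula cannot be extended further.

### 1.1 Summary of main results

1. **Risk characterization.** Theorem 3 gives the risk for an arbitrary response. It holds uniformly in the number of bags away from the threshold, and for the full ensemble at the threshold whenever $k\ne p$.
2. **Square subsamples.** Theorem 4 proves divergence at $k=p$ for every admissible feature distribution, and gives the exact finite-sample law in the Gaussian case.
3. **Number of bags.** Under a linear model, Proposition 5 shows that the Monte Carlo error of $M$ bags has mean square of order $p/(M|k-p|)$ when $|k-p|\ge2$.
4. **Role of the density.** Proposition 6 gives bounded features for which the ridgeless part of the PDK theorem fails as stated. It also shows what remains true without a density.

### 1.2 Related work

LeJeune, Javadi and Baraniuk (2020) studied ensembles of underparameterized least squares fits with isotropic Gaussian features. PDK allowed anisotropic, non-Gaussian features and overparameterized subsamples. Du, Patil and Kuchibhotla (2023) and Patil and Du (2023) related subsampling to ridge regularization, the latter for an arbitrary response. Our result for a positive penalty is thus essentially known, and we prove it because the threshold argument uses its intermediate steps.

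The risk equivalence of Patil and Du (2023), as stated, includes the ridgeless ensemble with $k=p$. Theorem 4 shows that it cannot hold there.

Other extensions treat bootstrap weights (Wu and Sun, 2023), regularized M-estimators with Gaussian features (Koriyama et al., 2024), and central limit theorems for subsampled ridge regression (Lam, Dörnemann and Dette, 2026). To our knowledge, no earlier work separates $k=p$ from its neighbors or proves convergence for non-Gaussian ensembles at the threshold.

Several ingredients are borrowed:

- The reduction to two bags is from PDK, and the expansion over overlaps is that of Hoeffding (1948).
- The interpolating sequence in Section S.3 follows Cheng and Montanari (2024).
- Rank-one updates of expected projections appear in Dereziński et al. (2020).
- Theorem 4 uses properties of Cauchy laws due to Letac (1977) and Pillai and Meng (2016).
- Proposition 6 is related to an example of Sarkar, Khare and Srivastava (2026), a sub-Gaussian design whose smallest singular value has no negative moments.

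### 1.3 Organization

Section 2 gives two reductions for general bagged statistics. Section 3 states the results and outlines the main proof. Section 4 discusses what remains open. All proofs are in the Supplement.

## 2 Bagging general predictors

We write $|\cdot|$ for the Euclidean norm and $\|X\|_q=(\mathbb E|X|^q)^{1/q}$. Let $\mathcal D_n$ consist of $n$ i.i.d. observations, and let $\mathcal F_m$ be generated by the first $m$ of them.

For a $k$-subset $I\subseteq[n]$, let $G_I\in\mathbb R^p$ be a fixed symmetric function of the observations in $I$, and put $G=G_{[k]}$. Draw $k$-subsets $I_1,I_2,\dots$ independently and uniformly. Let $\bar G_M=M^{-1}\sum_{\ell\le M}G_{I_\ell}$, and let $\bar G_\infty$ be the average over all $k$-subsets. Suprema over $M$ include $M=\infty$ unless a range is given.

**Lemma 1 (From two bags to any number).** *For constants $a_1,a_2$, let*
$$\eta=\mathbb E\big||G_{I_1}|^2-a_1\big|+\mathbb E\big|G_{I_1}\cdot G_{I_2}-a_2\big|.$$
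*Then*
$$\mathbb P\Big(\sup_M\Big||\bar G_M|^2-a_2-\frac{a_1-a_2}{M}\Big|>t\Big)\le\frac{2\eta}{t}.$$
*The same holds with $|\bar G_M|^2$ replaced by $\mathbb E[|\bar G_M|^2\mid\mathcal D_n]$.*

The next lemma applies even when a single fit is large or has infinite variance.

**Lemma 2 (From conditional means to the full ensemble).** *Let $m\le k$ and $\pi_m=\mathbb P(|I_1\cap I_2|>m)$. Then*
$$\|\bar G_\infty\|_2^2\le\|\mathbb E[G\mid\mathcal F_m]\|_2^2+\pi_m\|G\|_2^2.\tag{1}$$
*Suppose that $\pi_m\le e^{-cp}$ and $\|\mathbb E[|G|^{1+\varepsilon}\mid\mathcal F_m]\|_2\le p^C$ for fixed $c,\varepsilon,C>0$. Then, as $p\to\infty$,*
$$\mathbb E|\bar G_\infty|\le\|\mathbb E[G\mid\mathcal F_m]\|_2+o(1).\tag{2}$$

## 3 Bagging ridge and ridgeless predictors

### 3.1 Predictors and assumptions

The law of an observation $(x,y)\in\mathbb R^p\times\mathbb R$ may depend on $n$. The constants $K$ and $\delta>0$ do not.

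**Assumption 1.** We have $x=\Sigma^{1/2}z$ with $K^{-1}I\preceq\Sigma\preceq KI$. The entries of $z$ are i.i.d., with mean $0$, variance $1$, and absolute moment of order $4+\delta$ at most $K$.

**Assumption 2.** $\mathbb E|y|^{4+\delta}\le K$.

**Assumption 3** (used only for ridgeless predictors). The entries of $z$ have a density bounded by $K$.

Define $\beta_0=\Sigma^{-1}\mathbb E[xy]$, $e=y-x\cdot\beta_0$ and $\sigma^2=\mathbb Ee^2$. The residual $e$ is uncorrelated with $x$ but may otherwise depend on it arbitrarily. We say that the *linear model* holds if $e$ is centered and independent of $x$, and $\sigma^2\ge1/K$.

For a fixed $\lambda\ge0$, the fit on a subsample is
$$\hat\beta_I=(X_I^\top X_I+k\lambda I)^+X_I^\top y_I.$$
Let $\tilde\beta_M$ be its average over $M\in\mathbb N\cup\{\infty\}$ bags, as in Section 2. The prediction risk, given the data and the bags, is
$$R_M=\sigma^2+|\Sigma^{1/2}(\tilde\beta_M-\beta_0)|^2.$$

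### 3.2 Risk characterization

Let $\kappa>0$ solve
$$\frac\lambda\kappa+\frac1k\operatorname{tr}[\Sigma(\Sigma+\kappa I)^{-1}]=1,\tag{3}$$
except that $\kappa=0$ when $\lambda=0$ and $k\ge p$. Put
$$\mathrm{df}=\operatorname{tr}[\Sigma^2(\Sigma+\kappa I)^{-2}],\qquad b=\kappa^2\beta_0^\top\Sigma(\Sigma+\kappa I)^{-2}\beta_0,$$
$$\mathscr R(N)=\frac{\sigma^2+b}{1-\mathrm{df}/N},\qquad\mathscr R_M=\mathscr R(n)+\frac{\mathscr R(k)-\mathscr R(n)}M.$$
This is the PDK formula at finite $p$, with $\kappa$ the reciprocal of their fixed point $v$.

**Theorem 3 (Risk of subagged ridge and ridgeless predictors).** *Suppose Assumptions 1 and 2 hold, together with Assumption 3 if $\lambda=0$. Let $k,n,p\to\infty$ with $p/n\to\phi\in(0,\infty)$ and $p/k\to\phi_s\in[\phi,\infty]$.*

*(a) If $\lambda>0$ or $\phi_s\ne1$, then*
$$\sup_M|R_M-\mathscr R_M|\xrightarrow{p}0,\qquad\sup_M\big|\mathbb E[R_M\mid\mathcal D_n]-\mathscr R_M\big|\xrightarrow{p}0.$$

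*(b) If $\lambda=0$, $\phi<\phi_s=1$ and $k\ne p$, then*
$$R_\infty-\frac{\sigma^2}{1-\phi}\xrightarrow{p}0.$$
*There is a constant $C$ such that the same holds for $R_M$ whenever $M\ge p^C$.*

In part (b) we have $\kappa\to0$, so $\sigma^2/(1-\phi)=\mathscr R_\infty+o(1)$. There is no condition on the sign of $k-p$, and $|k-p|$ may stay bounded. The only aspect ratios not covered are $\phi=\phi_s=1$ with $\lambda=0$, where the formula itself diverges.

**Proof outline of Theorem 3(b).**

1. By Lemma 2, it suffices to understand the mean of one fit given a fixed fraction of its observations.
2. We add the other observations one at a time. While the null space has dimension $D$, the fitted vector has norm of order $\sqrt{p/D}$, and its drift is smaller by a factor $D^{-3/2}$.
3. The drift lies in the null space, which is nearly isotropic. Taking the conditional mean therefore gains a factor $\sqrt{D/p}$. This cancels the norm and leaves a summable series.
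4. The last observations, which cross the threshold when $k>p$, are added in one block. Exchangeability reduces this block to a single observation.
5. The resulting conditional mean is close to that of a ridge fit with a small penalty, so part (a) applies.

### 3.3 Square subsamples

**Theorem 4 (Failure at $k=p$).** *Suppose the linear model holds, $\lambda=0$ and $k=p$.*

*(a) Under Assumptions 1–3, if $p/n\to\phi\in(0,1)$, then $R_\infty\to\infty$ in probability.*

*(b) If $x$ and $e$ are Gaussian, then for all $n\ge p$ and all $M\in\mathbb N\cup\{\infty\}$,*
$$\Sigma^{1/2}(\tilde\beta_M-\beta_0)\overset d=\sigma g/|g_0|,$$
*where $g\sim N(0,I_p)$ and $g_0\sim N(0,1)$ are independent.*

Thus, under a linear model with $\phi<1$, the full ensemble follows the formula if and only if $k\ne p$ for all large $n$. In the Gaussian case with $k=p$, neither more bags nor more data changes the law of the estimator.

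### 3.4 Number of bags and role of the density

**Proposition 5 (Bags needed at the threshold).** *In the setting of Theorem 3(b), suppose the linear model holds, and let $d=|k-p|$. If $d\ge2$, then uniformly in $M$,*
$$\mathbb E|\Sigma^{1/2}(\tilde\beta_M-\tilde\beta_\infty)|^2\asymp\frac p{dM}.$$
*Hence the conclusion of Theorem 3(b) holds for $R_M$ if $M\gg p/d$. For $d=1$ it holds if $M\ge p^{1+\eta}$ for a fixed $\eta>0$.*

**Proposition 6 (Ridgeless bagging without a density).** *Let $\lambda=0$.*

*(a) There is a fixed bounded symmetric entry distribution with the following property. For $\Sigma=I$, a Gaussian-noise linear model, $n=8p$ and $k=2p$, we have $\mathbb E[R_M\mid\mathcal D_n]\to\infty$ in probability for every fixed finite $M$.*

*(b) Under Assumptions 1 and 2 alone, if $\phi_s\in(0,\infty)\setminus\{1\}$, there is $c>0$ with $\sup_{M\le e^{cn}}|R_M-\mathscr R_M|\xrightarrow{p}0$.*

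The example in (a) satisfies the hypotheses of PDK. Their proof passes from convergence along each fixed sequence of subsamples to convergence of the maximum over all subsamples. That step fails here, because one subsample among exponentially many can dominate the average.

## 4 Discussion

The PDK formula describes the full ridgeless ensemble right up to the threshold, from both sides and without a response model. It fails at $k=p$.

Our results have several limits. Convergence is in probability, whereas PDK state almost sure convergence for the data conditional risk. Assumption 3 is sufficient, and Proposition 6 shows that it cannot simply be dropped, but we do not know the weakest replacement. Rademacher features are an interesting open case. The penalty $\lambda$ is fixed. Finally, the order $p/d$ for the number of bags is proved only under the linear model.

# Supplement

**Notation.** Put $\theta_0=\Sigma^{1/2}\beta_0$, $u_I=\Sigma^{1/2}(\hat\beta_I-\beta_0)$ and $u=u_{[k]}$. Thus $R_M=\sigma^2+|\bar u_M|^2$. A superscript, as in $u^\lambda$, displays the penalty.

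The matrix $Z_j$ has rows $z_1^\top,\dots,z_j^\top$, and $P_j$ is the orthogonal projection onto its kernel. We write $\mathbb E_z$ and $\|\cdot\|_{q,z}$ for integration over the newest observation $(z,e)$ only. Constants in $\lesssim$ may depend on $K$, $\delta$, the limiting aspect ratios and the moment exponents used.

## S.1 Proofs for Section 2

*Proof of Lemma 1.* The quantity inside the absolute value equals $M^{-1}A_M+(1-M^{-1})B_M$. Here $A_M$ is the average of $|G_{I_\ell}|^2-a_1$, and $B_M$ is the average of $G_{I_\ell}\cdot G_{I_{\ell'}}-a_2$ over $\ell\neq\ell'$.

Given $\mathcal D_n$, both are U-statistics and hence reverse martingales. Doob's maximal inequality gives the first claim, with $M=\infty$ obtained as a limit. The conditional version is bounded by $\mathbb E[|A_1|+|B_2|\mid\mathcal D_n]$, so Markov's inequality applies. ∎

*Proof of Lemma 2.* If $|I\cap J|=s$, conditional independence gives
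$$\mathbb E[G_I\cdot G_J]=\|\mathbb E[G\mid\mathcal F_s]\|_2^2.\tag{4}$$
The right side is nondecreasing in $s$. Averaging over $I,J$ proves (1).

For (2), apply (1) to $G\mathbf 1\{|G|\le T\}$. The discarded part has $L^1$ norm at most $T^{-\varepsilon}p^C$. The same bound holds for the $L^2$ norm of its conditional mean given $\mathcal F_m$. Take $T=p^{2C/\varepsilon}$, so that $\pi_mT^2\to0$. ∎

## S.2 Random matrix preliminaries

### S.2.1 Moments and singular values

Rosenthal's inequality and a direct expansion give $\|z\cdot a\|_{4+\delta}\lesssim|a|$ and $\operatorname{Var}(z^\top Az)\lesssim\|A\|_F^2$. Also $|\theta_0|\lesssim1$. For $r=e-z\cdot a$ we therefore have
$$\mathbb E[zr]=-a,\qquad\mathbb Er^2=\sigma^2+|a|^2,\qquad\|r\|_{4+\delta}\lesssim1+|a|.\tag{5}$$

We use two published bounds. First, under Assumption 3, an orthogonal projection $Pz$ of rank $D$ has density at most $(CK)^D$ on the range of $P$ (Rudelson and Vershynin, 2015, Theorem 1.1). Hence $\mathbb P(|Pz|\le s\sqrt D)\le(C's)^D$, and
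$$\big\||Pz|^{-1}\big\|_q\lesssim D^{-1/2}\qquad(q<D).\tag{6}$$

Second, let $W$ be an $N\times(N-h)$ matrix with i.i.d. entries as in Assumption 1, where $h\ge0$. Livshyts (2021, Theorem 2) proves that, for $0<s<1/2$,
$$\mathbb P\Big(s_{\min}(W)<s\big(\sqrt{N+1}-\sqrt{N-h}\big)\Big)\le\big(Cs\log(1/s)\big)^{h+1}+e^{-cN}.\tag{7}$$
Her anti-concentration hypothesis follows from the variance and fourth moment bounds.

Under Assumption 3, these imply that for $q<h+1$,
$$\big\|\|W^+\|_{\rm op}\big\|_q\lesssim\frac{\sqrt N}{h+1},\qquad\big\|\|W^+\|_F\big\|_q\lesssim\sqrt{\frac N{h+1}}\quad(\text{the latter for }q\le2).\tag{8}$$

To see this, recall that $\|W^+\|_F^2$ is the sum of the inverse squared distances from each column to the span of the others. Each distance has the form $|Pz|$ with rank $h+1$. By (6), every fixed moment of $\|W^+\|_F$ of order below $h+1$ is polynomial in $N$. Integrate (7) up to a large power of $N$ and use these moments beyond it. This gives the first bound.

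The second bound follows from (6) if $h\ge2$. If $h\le1$, delete two columns to obtain $W'$. Interlacing gives $\|W^+\|_F^2\le2\|W^+\|_{\rm op}^2+\|W'^+\|_F^2$.

### S.2.2 Isotropy of null spaces

Assumptions 1 and 3 are in force in this subsection.

**Lemma 7.** *Let $0\le m\le j<p$ and $q\ge1$. For every $\mathcal F_m$-measurable unit vector $w$,*
$$\mathbb E\big[|P_jw|^{2q}\mid\mathcal F_m\big]\lesssim\Big(\frac{p-j}{p-m}\Big)^q.$$

*Proof.* Let $P=P_i$ have rank $D=p-i$, and let $z=z_{i+1}$. Then $P_{i+1}=P-Pzz^\top P/|Pz|^2$. Thus $|P_{i+1}w|^2=|Pw|^2(1-\xi)$, where
$$\xi=\frac{(a\cdot z)^2}{|Pz|^2}\in[0,1],\qquad a=\frac{Pw}{|Pw|}.$$
A fourth moment expansion gives $\mathbb E_z[(a\cdot z)^2|Pz|^2]\le D+C$. By Cauchy–Schwarz, $\mathbb E_z\xi\ge1/(D+C)$.

Hölder's inequality and (6) give $\mathbb E_z\xi^2\lesssim D^{-2}$ for large $D$, and this is trivial for bounded $D$. Since $(1-\xi)^q\le1-q\xi+q^2\xi^2$,
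$$\mathbb E_z(1-\xi)^q\le\exp(-q/D+C_q/D^2).$$
Multiply these bounds over $m\le i<j$. ∎

**Lemma 8.** *Fix $t\in(0,1)$ and $\varepsilon>0$. Let $m=\lfloor tp\rfloor$ and $m\le j=p-L<p$, and let $a$ be any random vector.*

*(i) If $P_ja=a$, then $\|\mathbb E[a\mid\mathcal F_m]\|_2\lesssim\sqrt{L/p}\,\|a\|_2$.*

*(ii) If $L$ exceeds a constant depending on $\varepsilon$, then*
$$\|\mathbb E[a\mid\mathcal F_m]\|_2\lesssim\sqrt{L/p}\,\|a\|_2+L^{-1/2}\|Z_ja\|_{2+\varepsilon}.$$

*Proof.* (i) Let $w$ be the direction of $\mathbb E[a\mid\mathcal F_m]$. Write $w\cdot a=P_jw\cdot a$, and apply conditional Cauchy–Schwarz and Lemma 7.

(ii) Put $j_s=\max(m,p-2^sL)$, and let $S$ be the first index with $j_S=m$. Decompose
$$a=P_ja+\sum_{s<S}(P_{j_{s+1}}-P_{j_s})a+(I-P_m)a.$$
Part (i) handles the first term. For the others, use
$$|(I-P_{j_s})a|\le\|Z_{j_s}^+\|_{\rm op}|Z_ja|.$$
By (i), (8) and Hölder, the $s$-th summand contributes at most a constant times
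$$\sqrt{2^sL/p}\cdot\frac{\sqrt p}{2^sL}\,\|Z_ja\|_{2+\varepsilon}.$$
The last term contributes $O(p^{-1/2})\|Z_ja\|_{2+\varepsilon}$. Sum over $s$. ∎

## S.3 Proof of Theorem 3(a)

### S.3.1 Ridge predictors

Let $\lambda>0$ and $\phi_s<\infty$. Constants in this subsection may depend on $\lambda$. Put $\mu=\lambda/\kappa$ and $\Lambda=k\lambda\Sigma^{-1}$. For $0\le j\le k$, define
$$Q_j=\big(Z_j^\top Z_j+(k-j)\mu I+\Lambda\big)^{-1},\qquad w_j=Q_j(Z_j^\top e_{[j]}-\Lambda\theta_0).$$
Then $w_k=u$. We have $\|Q_j\|_{\rm op}\lesssim1/k$ and $|w_j|\lesssim1+|e_{[j]}|/\sqrt k$, so $\|w_j\|_4\lesssim1$.

Let $t_j=\operatorname{tr}Q_j$ and $s_j=\mu^2\operatorname{tr}Q_j^2$. Equation (3) gives
$$1+t_0=1/\mu,\qquad s_0=\mathrm{df}/k^2\le(1-\mu)/k,\qquad|w_0|^2=b,\qquad\mu\gtrsim1.$$

**Lemma 9.** *Uniformly in $m\le k$,*
$$\|\mathbb E[u\mid\mathcal F_m]-w_m\|_2\lesssim k^{-1/2},\qquad\sigma^2+\mathbb E|w_m|^2=\frac{\sigma^2+b}{1-ms_0}+O(k^{-1/2}).$$

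*Proof.* Write $Q=Q_j$ and $\tilde Q=(Q^{-1}-\mu I)^{-1}$, which equals $Q+\mu Q^2+O(k^{-3})$ in operator norm. Let $\tilde w=(I+\mu\tilde Q)w_j$. For the next observation put $Y=1+z^\top\tilde Qz$ and $r=e-z\cdot\tilde w$. Then
$$Q_{j+1}=\tilde Q-\tilde Qzz^\top\tilde Q/Y,\qquad w_{j+1}=\tilde w+\tilde Qzr/Y.$$
With $\zeta_j=k^{-1/2}+|t_j-t_0|$, the variance bound for quadratic forms gives
$$\|1/Y-\mu\|_{2,z}\lesssim\zeta_j,\qquad\|z^\top\tilde Q^az/Y-\mu\operatorname{tr}Q^a\|_{2,z}\lesssim k^{1-a}\zeta_j\quad(a=2,3).\tag{9}$$
Also $0\le z^\top\tilde Q^az/Y\lesssim k^{1-a}$ for $a=2,3$.

*The trace.* We have
$$t_{j+1}-t_j=\mu\operatorname{tr}Q^2-z^\top\tilde Q^2z/Y+O(k^{-2}).$$
This increment is $O(1/k)$ and has conditional mean $O(\zeta_j/k)$. Burkholder's inequality and the discrete Gronwall lemma give $\|\zeta_j\|_4\lesssim k^{-1/2}$.

*The squared trace.* Similarly,
$$\operatorname{tr}Q_{j+1}^2-\operatorname{tr}Q^2=2\mu\operatorname{tr}Q^3-2z^\top\tilde Q^3z/Y+(z^\top\tilde Q^2z/Y)^2+O(k^{-3}).$$
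So $s_{j+1}-s_j$ is $O(k^{-2})$, with conditional mean $s_j^2+O(\zeta_j/k^2)$. The sequence $\bar s_j=s_0/(1-js_0)$ has increments $\bar s_j^2+O(k^{-3})$. Since $s_j+\bar s_j\lesssim1/k$, Gronwall's lemma gives $\|s_j-\bar s_j\|_2\lesssim k^{-3/2}$.

*The estimator.* Let $\Delta=w_{j+1}-w_j$. By (5), (9) and Hölder,
$$|\mathbb E_z\Delta|=\big|\mu\tilde Q(w_j-\tilde w)+\tilde Q\,\mathbb E_z[zr(1/Y-\mu)]\big|\lesssim\zeta_j(1+|w_j|)/k,$$
$$\mathbb E_z|\Delta|^2=s_j(\sigma^2+|w_j|^2)+O\big(\zeta_j(1+|w_j|^2)/k\big).$$
Summing the first estimate over $j\ge m$ proves the first claim. Together, the two estimates give
$$\sigma^2+\mathbb E|w_{j+1}|^2=(1+\bar s_j)(\sigma^2+\mathbb E|w_j|^2)+O(k^{-3/2}).$$
The product of the factors $1+\bar s_j$ telescopes, which proves the second claim. ∎

Next we show that $\operatorname{Var}(u_I\cdot u_J)\lesssim1/k$ for fixed $I,J$. Delete one observation $(z,e)$, keeping $\Lambda$ unchanged, and mark the resulting errors with a minus sign. If the observation belongs to $I$, then
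$$u_I-u_I^-=\frac{Qz\,(e-z\cdot u_I^-)}{1+z^\top Qz},$$
where $Q$ is the deleted resolvent. The same formula holds for $J$.

We have $\|Q\|_{\rm op}\lesssim1/k$ and $|Qz|/(1+z^\top Qz)\lesssim k^{-1/2}$. The deleted quantities are independent of $(z,e)$, and $u_I^-,u_J^-$ are bounded in $L^4$. Hence $\|u_I\cdot u_J-u_I^-\cdot u_J^-\|_2\lesssim1/k$. The Efron–Stein inequality gives the variance bound.

By (4) and Lemma 9, if $|I\cap J|=m$, then
$$\Big\|\sigma^2+u_I\cdot u_J-\frac{\sigma^2+b}{1-m\,\mathrm{df}/k^2}\Big\|_2\lesssim k^{-1/2}.$$
For $I=J$ the deterministic term is $\mathscr R(k)$. For independent bags, $m$ has mean $k^2/n$ and variance at most $k$, so the term is $\mathscr R(n)+O(k^{-1/2})$ in $L^1$. Lemma 1 now applies with $a_1=\mathscr R(k)-\sigma^2$ and $a_2=\mathscr R(n)-\sigma^2$.

### S.3.2 Ridgeless predictors with $\phi_s\ne1$

Let $\phi_s<\infty$. The singular value decomposition gives
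$$|u^0-u^\lambda|\lesssim k\lambda\|Z_k^+\|_{\rm op}^3|y_{[k]}|,\qquad|u^0|\lesssim1+\|Z_k^+\|_{\rm op}|y_{[k]}|.\tag{10}$$
Since $|k-p|\gtrsim p$, (8) yields $\|u^0-u^\lambda\|_2\lesssim\lambda$ and $\|u^0\|_2\lesssim1$.

By (3), $\kappa$ changes by $O(\lambda)$ when the penalty moves from $0$ to $\lambda\le1$. Moreover $1-\mathrm{df}/k\gtrsim1$. For $\phi_s<1$ this is because $\mathrm{df}\le p$. For $\phi_s>1$ it is because $\kappa\gtrsim1$ and $\mathrm{df}/k\le K/(K+\kappa)$.

Thus $\mathscr R(k)$ and $\mathscr R(n)$ also change by $O(\lambda)$. The quantity $\eta$ of Lemma 1 for $u^0$ is therefore $O(\lambda)+o(1)$ for every small $\lambda$, and so tends to zero.

### S.3.3 Boundary case: $\phi_s=\infty$

Whenever $Z_k$ has full rank, $|\hat\beta_{[k]}|\lesssim\|Z_k^+\|_{\rm op}|y_{[k]}|$. For $\lambda=0$, this tends to zero in $L^2$ by (8). For $\lambda>0$, it tends to zero in probability by (7). The bound $|\hat\beta_{[k]}|^2\le|y_{[k]}|^2/(k\lambda)$ then gives convergence in $L^2$.

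Equation (3) forces $\kappa\to\infty$. Hence $b-|\theta_0|^2\to0$ and $\mathrm{df}/k\to0$. Lemma 1 completes the proof. ∎

## S.4 Proof of Theorem 3(b)

Now $\lambda=0$ and $1\le d=|k-p|=o(p)$. By passing to subsequences, we may assume that $k-p$ has a fixed sign, and that either $d\to\infty$ or $d$ is constant.

Fix $t\in(\phi,1)$ and put $m=\lfloor tp\rfloor$. For $j<p$, let $v_j=Z_j^+e_{[j]}$. The main estimate is the following.

**Proposition 10.** *We have $\|\mathbb E[u\mid\mathcal F_m]-v_m\|_2\to0$. Moreover, $\|\mathbb E[|u|^{1+\varepsilon}\mid\mathcal F_m]\|_2\le p^C$ for some constants $\varepsilon,C>0$.*

The exponent $\varepsilon\le1/2$ is chosen in (18) and depends only on $\delta$. We write $D_0$ for a constant large enough for Lemma 8(ii) and for the finitely many negative moments used below.

### S.4.1 Proof assembly

We first deduce the theorem from Proposition 10. Fix a small $\lambda>0$, and use the notation of Section S.3.1 for that penalty. Equation (3) reads
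$$\frac\lambda\kappa=1-\frac pk+\frac\kappa k\operatorname{tr}(\Sigma+\kappa I)^{-1}.$$
For large $n$ this gives $\kappa\asymp\sqrt\lambda$, and so $\mu':=(k-m)\mu\asymp k\sqrt\lambda$.

Let $w^\circ=(Z_m^\top Z_m+\mu'I)^{-1}Z_m^\top e_{[m]}$. Then
$$w_m-w^\circ=-Q_m\Lambda(\theta_0+w^\circ),\qquad\|Q_m\Lambda\|_{\rm op}\lesssim\sqrt\lambda,$$
$$|w^\circ|\le|v_m|,\qquad|w^\circ-v_m|\le\mu'\|Z_m^+\|_{\rm op}^2|v_m|.$$
By (8) and (11) below, $\|w_m-v_m\|_2\lesssim\sqrt\lambda$, with a constant independent of $\lambda$.

The overlap of two bags is hypergeometric with mean $(\phi+o(1))p$. Hoeffding's inequality therefore gives $\pi_m\le e^{-cp}$. Apply (2) to $G=u^0-u^\lambda$, using Lemma 9 and Proposition 10. We obtain
$$\limsup_n\mathbb E|\bar u^0_\infty-\bar u^\lambda_\infty|\lesssim\sqrt\lambda.$$
By part (a), $\sigma^2+|\bar u_\infty^\lambda|^2=\sigma^2/(1-\phi)+O(\sqrt\lambda)+o_p(1)$. Letting $\lambda\to0$ proves the claim for $R_\infty$.

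Finally, the von Bahr–Esseen inequality in Hilbert space, applied given $\mathcal D_n$, yields
$$\|\bar u_M-\bar u_\infty\|_q\lesssim M^{1/q-1}\|u\|_q\qquad(1<q\le2).$$
With $q=1+\varepsilon$, this proves the claim for polynomially large $M$.

### S.4.2 Adding all but the last observations

We claim that for $j=p-D\ge m$ and $D\ge D_0$,
$$\|v_j\|_4\lesssim\sqrt{p/D},\qquad\|\mathbb E[v_j\mid\mathcal F_m]-v_m\|_2\lesssim D^{-1/2}.\tag{11}$$

Consider one step, with $P=P_i$ of rank $L=p-i\ge D_0$ and $r=e-z\cdot v_i$. We have
$$v_{i+1}=v_i+\frac{Pz\,r}{|Pz|^2},\qquad Pv_i=0.$$
So $V_i=1+\sigma^2+|v_i|^2$ satisfies $V_{i+1}=V_i+r^2/|Pz|^2$.

Write $|Pz|^{-2}-L^{-1}=(L-|Pz|^2)/(L|Pz|^2)$. The numerator has $L^2$ norm $O(\sqrt L)$. Since $2/(4+\delta)+1/2<1$, Hölder's inequality with (5) and (6) gives
$$\mathbb E_z\frac{r^2}{|Pz|^2}\le V_i(L^{-1}+CL^{-3/2}),\qquad\Big|\mathbb E_z\frac{Pz\,r}{|Pz|^2}\Big|\lesssim V_i^{1/2}L^{-3/2}.\tag{12}$$
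The second bound uses $P\,\mathbb E_z[zr]=-Pv_i=0$. Hölder's inequality also gives $\mathbb E_z[r^4/|Pz|^4]\lesssim V_i^2/L^2$.

It follows that $\mathbb E_zV_{i+1}^2\le V_i^2(1+2/L+CL^{-3/2})$. Iterating from $i=0$ proves the first part of (11).

The drift in (12) lies in the range of $P_i$. By Lemma 8(i), for $i\ge m$,
$$\|\mathbb E[v_{i+1}-v_i\mid\mathcal F_m]\|_2\lesssim\sqrt{L/p}\,\sqrt{p/L}\,L^{-3/2}=L^{-3/2}.$$
Summing over $L>D$ proves the second part.

### S.4.3 Reducing the last block to one observation

Choose $D\ge d+D_0$ with $D=o(p)$. Put $j=p-D$, $v=v_j$ and $r_i=e_i-z_i\cdot v$.

Let $A=\Sigma^{1/2}X_{[k]}^+$, with columns $A_i$. The vector $\theta_0+v$ fits the first $j$ observations exactly, so
$$u-v=\sum_{i=j+1}^kA_ir_i-(I-AZ_k)(\theta_0+v).\tag{13}$$
If $k>p$, the last term vanishes. If $k<p$, it lies in $\ker Z_k$ and has norm $O(1+|v|)$. By Lemma 8(i), its conditional mean given $\mathcal F_m$ then has $L^2$ norm $O(\sqrt{d/D})$.

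With $z=z_k$, the last column of $A$ is
$$F=Qz/Y,\qquad Y=\iota+z^\top Qz,$$
where $Q$ and $\iota$ are as follows.

- If $k>p$, take $\iota=1$ and $Q=(Z_{k-1}^\top Z_{k-1})^{-1}$.
- If $k<p$, take $\iota=0$ and $Q=(p/d^2)\,U(U^\top\Sigma^{-1}U)^{-1}U^\top$, where the columns of $U$ form an orthonormal basis of $\ker Z_{k-1}$.

In the second case, $F$ minimizes $a^\top\Sigma^{-1}a$ subject to $Z_{k-1}a=0$ and $z\cdot a=1$. The factor $p/d^2$ only puts the two cases on the same scale.

Let $r=r_k$ and $\Phi=\mathbb E_z[Fr]$, and define the random norm
$$\mathcal N(a)^2=\frac dp|a|^2+\frac1d|Z_{k-1}a|^2.$$
Given $\mathcal F_j$, the at most $2D$ summands in (13) are exchangeable. Their integrability is checked below. By (11) and Lemma 8(ii) with $L=d+D_0$,
$$\|\mathbb E[u\mid\mathcal F_m]-v_m\|_2\lesssim D^{-1/2}+\sqrt{d/D}+D\,\|\mathcal N(\Phi)\|_{2+\varepsilon}.\tag{14}$$

We record three properties of $Q$. In both cases $Z_{k-1}QZ_{k-1}^\top\preceq I$. Hence, with $\omega^2=d\|Q\|_{\rm op}/p+1/d$,
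$$\mathcal N(Qa)\le\omega\,(a^\top Qa)^{1/2}.\tag{15}$$

The same matrix inequality gives, for $i<\min(k,p)$,
$$(a^\top Qa)^{1/2}\le\|Q\|_{\rm op}^{1/2}|P_ia|+|(Z_i^+)^\top a|.\tag{16}$$
In particular, $(v^\top Qv)^{1/2}\le\|Z_j^+\|_{\rm op}|v|$. If $k<p$, we even have $Qv=0$.

Finally,
$$\big\|\|Q\|_{\rm op}\big\|_q\lesssim p/d^2\quad(q<d/2),\qquad\|1/Y\|_q\lesssim d/p.\tag{17}$$
The second bound holds for all $q$ if $k>p$, and for $q<(d+1)/2$ if $k<p$.

For $k>p$, the first bound in (17) is (8). Also $1/Y$ is the last diagonal entry of the projection onto $\ker Z_k^\top$, so Lemma 7 applied to $Z_k^\top$ gives the second. For $k<p$, both follow from (6) and the Loewner comparison $Q\asymp(p/d^2)P_{k-1}$.

### S.4.4 The case $d\to\infty$

Put $\bar Y=\iota+\operatorname{tr}Q$. By Jensen's inequality, $1/\bar Y$ obeys the same moment bounds as $1/Y$. By (5),
$$\Phi=-Qv/\bar Y+Qa,\qquad a=\mathbb E_z[zr(1/Y-1/\bar Y)].$$
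We have $\|Y-\bar Y\|_{2,z}\lesssim(\|Q\|_{\rm op}\bar Y)^{1/2}$. Test $a$ against a unit vector and apply Hölder as in (12). For some fixed $q$, this gives
$$|a|\lesssim(1+|v|)\,(\|Q\|_{\rm op}/\bar Y)^{1/2}\,\|1/Y\|_{q,z}.$$
By (15) and (16),
$$\mathcal N(\Phi)\le\omega\|Z_j^+\|_{\rm op}|v|/\bar Y+\omega\|Q\|_{\rm op}^{1/2}|a|.$$

The factor $|v|$ has order $\sqrt{p/D}$ in $L^4$. In every fixed $L^q$, the factors $\omega$, $\|Z_j^+\|_{\rm op}$, $\|Q\|_{\rm op}$ and $1/Y$ have orders $d^{-1/2}$, $\sqrt p/D$, $p/d^2$ and $d/p$ respectively. Therefore
$$D\,\|\mathcal N(\Phi)\|_3\lesssim\sqrt{d/D}+\sqrt D/d.$$
With $D=\lceil d\min(d,p/d)^{1/2}\rceil$, the right side of (14) tends to zero.

Each summand in (13) is integrable by (8). Also $\|u\|_3$ is polynomially bounded, by (8) and (10). This proves Proposition 10 when $d\to\infty$.

### S.4.5 The case of constant $d$

Here $D$ is fixed as $n\to\infty$. Constants may depend on $d$ but not on $D$. Let $\Omega=\omega(p/Y)^{1/2}$, so that $\mathcal N(F)\le\Omega/\sqrt p$ by (15).

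**An integrable envelope.** There are $\varepsilon>0$ and $q<\infty$, depending only on $\delta$, such that for all random variables $\Psi$ and $\Xi$,
$$\Big\|\,\|\Omega\Psi\Xi\|_{1+\varepsilon,z}\Big\|_{2+3\varepsilon}\lesssim\Big\|\,\|\Psi\|_{4+\delta,z}\Big\|_4\,\|\Xi\|_q.\tag{18}$$

If $k<p$, then $\Omega\lesssim|P_{k-1}z|^{-1}$, and $P_{k-1}$ has rank at least two. So (18) follows from (6) and Hölder.

If $k>p$, choose $\alpha$ with $3/4<\alpha<1-1/(4+\delta)$. Let $g$ be the component of $z$ along the top eigenvector of $Q$. Since $Y\ge\|Q\|_{\rm op}g^2$,
$$\Omega\lesssim|g|^{-\alpha}\,(\|Q\|_{\rm op}/p)^{(1-\alpha)/2}\,(p/Y)^{(1-\alpha)/2}+(p/Y)^{1/2}.$$
The three kinds of factors are controlled as follows.

- By (6), $\||g|^{-\alpha}\|_{s,z}\lesssim1$ for $s<1/\alpha$.
- By (17), $(\|Q\|_{\rm op}/p)^{(1-\alpha)/2}$ is bounded in $L^s$ for $s<1/(1-\alpha)$. It does not depend on $z$.
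- By (17), $p/Y$ is bounded in every $L^s$.

Apply Hölder first in $z$ and then in the other observations. The strict inequalities $\alpha+1/(4+\delta)<1$ and $(1-\alpha)+1/4<1/2$ leave room for $\varepsilon$ and $q$. This proves (18).

Since $|F|\lesssim\Omega$, we may take $\Psi=r$ and $\Xi=1$ in (18). Together with (13) and exchangeability, this proves integrability and the polynomial bound in Proposition 10.

**Smoothing.** For $\eta>0$, let $W=Y+\eta p$ and $F_\eta=Qz/W$. Write $\partial_v$ for the derivative in $z$ in the direction $v$. Then
$$\Phi=\mathbb E_z[eF]-\mathbb E_z[(z\cdot v)(F-F_\eta)]-\mathbb E_z[\partial_vF_\eta]-\rho,$$
where $\rho=\mathbb E_z[(z\cdot v)F_\eta]-\mathbb E_z[\partial_vF_\eta]$. We bound the $L^{2+\varepsilon}$ norm of $\mathcal N$ applied to each of the four terms.

*First term.* By (18), it is $O(p^{-1/2})$.

*Second term.* By (11) and (18), it is $O(D^{-1/2}\|\eta p/W\|_q)$. The variable $\eta p/W$ lies in $[0,1]$, and $p/Y$ is tight by (17). So this term tends to zero as $\eta\to0$, uniformly in $n$.

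*Third term.* We have
$$\partial_vF_\eta=Qv/W-2Qz\,(z^\top Qv)/W^2.$$
This vanishes if $k<p$. If $k>p$, then (15) and (16) give
$$\mathcal N(\partial_vF_\eta)\le3\omega(v^\top Qv)^{1/2}/Y\le3p^{-1}\,\Omega\,|v|\,\|Z_j^+\|_{\rm op}(p/Y)^{1/2}.$$
Apply (18) with $\Psi=|v|$. The term is at most a constant times
$$p^{-1}\sqrt{p/D}\,(\sqrt p/D)=D^{-3/2}.$$

*Fourth term.* By the preceding bound and (18), $\mathcal N(\rho)$ is bounded in $L^{2+3\varepsilon}$. It thus suffices to show that it tends to zero in probability for fixed $\eta$ and $D$.

Let $\partial_a$ be the derivative in the $a$-th coordinate, and $Q_{\cdot a}$ the $a$-th column of $Q$. Then
$$\partial_a^2F_\eta=-\frac{4Q_{\cdot a}(Qz)_a+2Q_{aa}Qz}{W^2}+\frac{8(Qz)_a^2\,Qz}{W^3}.$$
Since $(Qz)_a^2\le Q_{aa}W$, (15) gives $\mathcal N(\partial_a^2F_\eta)\lesssim\omega Q_{aa}(\eta p)^{-3/2}$ for every $z$.

The coordinates of $z$ are independent and standardized, with bounded third moments. A second-order Taylor expansion in the $a$-th coordinate shows that $\mathbb E_z[z_aF_\eta]-\mathbb E_z[\partial_aF_\eta]$ obeys the same bound. Weight by the coordinates of $v$ and apply Cauchy–Schwarz to get
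$$\mathcal N(\rho)\lesssim\eta^{-3/2}\,\omega\,\frac{|v|}{\sqrt p}\Big(\sum_aQ_{aa}^2/p^2\Big)^{1/2}.$$
Both $\omega$ and $|v|/\sqrt p$ are tight. For fixed $L\ge d+D_0$, (16) with $i=p-L$ gives
$$\sum_aQ_{aa}^2/p^2\lesssim(\|Q\|_{\rm op}/p)^2\sum_a(P_i)_{aa}^2+\big(\|Z_i^+\|_F^2/p\big)^2.$$
Here $\|Q\|_{\rm op}/p$ is tight, and $\mathbb E\sum_a(P_i)_{aa}^2\lesssim L^2/p$ by Lemma 7. Also $\mathbb E\|Z_i^+\|_F^2/p\lesssim1/L$ by (8). As $L$ is arbitrary, the left side tends to zero in probability.

Letting $n\to\infty$ and then $\eta\to0$, we obtain $\limsup_n\|\mathcal N(\Phi)\|_{2+\varepsilon}\lesssim D^{-3/2}$. The left side of (14) therefore has limit superior $O(D^{-1/2})$. It does not depend on $D$, so it tends to zero. This proves Proposition 10 and Theorem 3(b). ∎

## S.5 Proof of Theorem 4

Let $Z_I$ be the matrix with rows $z_i^\top$, $i\in I$. Here $u_I=Z_I^{-1}e_I$.

### S.5.1 The Gaussian law

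We use Theorem 1.1 of Pillai and Meng (2016). If $\xi,\xi'$ are independent centered Gaussian vectors with the same covariance and positive variances, then $\sum_aw_a\xi_a/\xi'_a$ is standard Cauchy for any probability weights $w$ independent of them.

Let $Z^{(1)}$ be the first column of $Z_n$. By Cramer's rule, the first coordinate of $u_I$ is
$$\frac{c_I\cdot e_{[n]}}{c_I\cdot Z^{(1)}}.$$
The cofactor vector $c_I$ is almost surely nonzero and depends only on the other columns. Condition on those columns and on the bags. The cited theorem shows that the first coordinate of $\bar u_M/\sigma$ is standard Cauchy.

The law of $\bar u_M$ is rotation invariant, so the same holds for every unit projection. The Cramér–Wold theorem gives part (b).

### S.5.2 Divergence for general features

Write $\bar u_\infty=\bar Ae_{[n]}$, where $\bar A$ is a $p\times n$ matrix depending only on $Z_n$. Below, $\operatorname{avg}$ denotes the average over $p$-subsets $I$ containing $1$.

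Let $\nu_I$ be a unit normal to the rows indexed by $I\setminus\{1\}$, with first coordinate $\nu_{I,1}$. Then
$$(Z_I^{-1})_{11}=\frac{\nu_{I,1}}{z_1\cdot\nu_I}=\frac1{z_{11}-t_I},$$
where $t_I$ does not depend on $z_{11}$. Thus $\bar A_{11}=(p/n)f(z_{11})$, with $f(s)=\operatorname{avg}(s-t_I)^{-1}$. Put $h=\operatorname{avg}(1+t_I^2)^{-1}$.

*Step 1: $ph\to\infty$ in probability.* Fix $\gamma,\tau\in(0,1)$. Define
$$\chi_I=\mathbf 1\{|\nu_{I,1}|\ge\gamma/\sqrt p\},\qquad\psi_I=\mathbf 1\{|z_1\cdot\nu_I|\le\tau\}.$$
We have $\nu_{I,1}^{-2}=1+|B^{-1}a|^2$, where $B$ is square with i.i.d. entries and $a$ is an independent column. By (8), $\nu_{I,1}^{-2}/p$ is tight. So $\operatorname{avg}\chi_I\ge1/2$, except with a probability that tends to zero with $\gamma$, uniformly in $n$.

Draw $I,J$ independently and uniformly among the sets containing $1$. Lemma 7 gives $\mathbb E\sum_a\nu_{I,a}^4\lesssim1/p$. Conditioning on the rows in $J$, it also gives
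$$\mathbb E[(\nu_I\cdot\nu_J)^2\mid I,J]\lesssim(p-|I\cap J|+1)^{-1}.$$
The right side tends to zero in probability because $\phi<1$.

By Lindeberg's theorem, given the other rows, $z_1\cdot\nu_I$ and $z_1\cdot\nu_J$ are asymptotically independent standard normal variables. With $\pi_\tau=\mathbb P(|N(0,1)|\le\tau)$, a second moment calculation gives
$$\operatorname{avg}\chi_I(\psi_I-\pi_\tau)\xrightarrow{p}0.$$
When $\chi_I\psi_I=1$, we have $|t_I|\le|z_{11}|+\tau\sqrt p/\gamma$. Apart from the exceptional event above, it follows that $ph\gtrsim\gamma^2/\tau$ with probability tending to one. Let $\tau\to0$ and then $\gamma\to0$.

*Step 2: $p|\bar A_{11}|\to\infty$ in probability.* Condition on everything except $z_{11}$. For $s>0$, the function $\exp(-\mathrm isf)$ is bounded and analytic on the upper half-plane. By the Poisson formula, $f$ maps a standard Cauchy variable to a Cauchy variable with scale $-\operatorname{Im}f(\mathrm i)=h$ (Letac, 1977).

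On $[-T,T]$, the density of $z_{11}$ is at most $K\pi(1+T^2)$ times the standard Cauchy density. Hence
$$\mathbb P\big(|f(z_{11})|\le\eta h\big)\le2K(1+T^2)\eta+T^{-2}.$$
The right side can be made arbitrarily small by choosing $T$ large and then $\eta$ small. The claim follows from Step 1.

*Step 3: conclusion.* By exchangeability, for each fixed $L$, at least $n/2$ of the entries $|\bar A_{1i}|$ exceed $L/p$ with probability tending to one.

We use the Kolmogorov–Rogozin inequality. Suppose $N$ terms of an independent sum each give mass at most $1-c$ to every interval of length $a$. Then the sum gives mass $O_c(a'/(a\sqrt N))$ to every interval of length $a'\ge a$.

Apply it to $\sum_i\bar A_{1i}e_i$ given $Z_n$, with $a\asymp L/p$. The noise has the required anti-concentration because $\sigma^2\ge1/K$ and its fourth moment is bounded. For each fixed $T$, we get
$$\limsup_n\mathbb P\big(\sqrt p\,|\bar u_{\infty,1}|\le T\big)\lesssim T/L.$$
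So $p\,\bar u_{\infty,1}^2\to\infty$ in probability. The coordinates of $\bar u_\infty$ are exchangeable, and $|\bar u_\infty|^2$ is the average of the variables $p\,\bar u_{\infty,a}^2$. Hence $|\bar u_\infty|^2\to\infty$ in probability. ∎

## S.6 Proofs for Section 3.4

*Proof of Proposition 5.* We have $u=Ae_{[k]}-(I-AZ_k)\theta_0$, and the last term is bounded. Also $\|A\|_F\asymp\|Z_k^+\|_F$. Indeed, the two matrices coincide if $k>p$. If $k<p$, then $A=(AZ_k)Z_k^+$ and $Z_k^+=(I-P_k)A$.

For $d\ge2$, we have $\mathbb E\|Z_k^+\|_F^2\asymp p/d$. The upper bound is (8). The lower bound is Jensen's inequality, $\mathbb E|Pz|^{-2}\ge1/(d+1)$, applied to each distance. Thus $\mathbb E|u|^2\asymp p/d\to\infty$.

On the other hand, $\mathbb E|\bar u_\infty|^2=O(1)$ by (1), (11) and Proposition 10. The first claim now follows from
$$\mathbb E|\bar u_M-\bar u_\infty|^2=\big(\mathbb E|u|^2-\mathbb E|\bar u_\infty|^2\big)/M.$$

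For $d=1$, (8) gives $\|u\|_q\lesssim\sqrt p$ for every $q<2$. Apply the von Bahr–Esseen bound of Section S.4.1 with $q$ close to $2$. ∎

*Proof of Proposition 6.* (a) Let the entries be distributed as $c\,\xi B\exp(-U^{-4})$. Here $\xi$ is a random sign, $B$ is Bernoulli$(1/2)$ and $U$ is uniform on $(0,1)$, all independent. The constant $c$ normalizes the variance. Let $\beta_0$ be any unit vector, and let the noise be standard normal.

With probability tending to one, the first column has at least $k-1$ zeros and an entry with $0<|z_{i1}|\le ce^{-n^2}$. Using only this column, choose $I$ to consist of $i$ and $k-1$ of the zero rows.

By (7), the other columns are linearly independent on $I\setminus\{i\}$ with probability tending to one. Least squares then fits observation $i$ exactly. The first coordinate of $u_I$ equals $(e_i-a)/z_{i1}$, where $a$ is independent of $e_i$. So $|u_I|\ge e^{n^2}/(cn)$ with probability tending to one. Therefore
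$$\mathbb E[R_M\mid\mathcal D_n]\ge M^{-1}2^{-n}|u_I|^2\to\infty.$$

(b) By (7), there are $c_1,c_2>0$ such that the smallest singular value of $Z_I$ is at least $c_1\sqrt k$ with probability at least $1-e^{-c_2n}$. Multiply $u_I$ by the indicator of this event.

By (10), the truncated error is within $O(\lambda)+o(1)$ of $u_I^\lambda$ in $L^2$. The argument of Section S.3.2 therefore applies to it. With probability tending to one, the truncation changes none of the first $e^{c_2n/2}$ bags. ∎
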